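\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Tr}{Tr}

\title[Designs with Few Distinct Blocks]{Block Designs of Large Strength with Few Distinct Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\bf Abstract}

\vspace{0.2in}

We study the least number of distinct blocks in a $t$-design on $v$ points, repeated blocks being allowed. The generalized Fisher inequality and Carath\'eodory's theorem place this number between the orders $v^{\lfloor t/2\rfloor}$ and $v^t$. We show that the coefficient of $t$ in the upper bound is not optimal: for every $t$ and every large power of two $v$, there is a nontrivial $t$-design with at most $v^{119t/120+1}$ distinct blocks. More generally, for large block sizes $k$ up to about $v^{1/6}$ we save a factor of roughly $k^{t/20}$. Our method uses Goppa and Reed--Solomon codes to reduce to a moment problem in an algebra whose dimension depends only on $t$, which we then solve by a convexity argument.

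\section{Introduction}

Given integers with $t<k<v-t$, a $t$-$(v,k,\lambda)$ design is a multiset of $k$-element subsets of a set of $v$ points, called blocks, such that any $t$ points lie in exactly $\lambda\geq1$ blocks. It is classical that such a design exists for a suitable $\lambda$ \cite{GJ,Wilson}. In this paper we are interested in the least number $b_t(v,k)$ of \emph{distinct} blocks that it can have, with $\lambda$ unrestricted. Equivalently, $b_t(v,k)$ is the size of the smallest sample space carrying a random $k$-set which looks exactly uniform on every $t$ points. One has
\begin{equation}\label{classical}
\max\left\{\binom{v}{\lfloor t/2\rfloor},\ \binom vt\Big/\binom kt\right\}\leq b_t(v,k)\leq\binom vt .
\end{equation}
The first lower bound is the generalized Fisher inequality of Ray-Chaudhuri and Wilson \cite{RW}, and the second comes from counting. The upper bound is Carath\'eodory's theorem; for $t=2$ this point of view goes back to work on survey sampling \cite{FH,Wynn}.

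For $t=2$ and $t=3$, projective planes and Hadamard designs attain the order $v^{\lfloor t/2\rfloor}$. For large $t$ much less is known. The Steiner systems of Keevash \cite{Keevash} (see also \cite{GKLO}) attain the counting bound, but there $k$ is fixed while $v$ grows, so that the number of blocks still has order $v^t$. Kuperberg, Lovett and Peled \cite{KLP} obtain designs without repeated blocks for every $k$, of size at most $(Cv/t)^{Ct}$ for a large constant $C$. We know of no earlier construction, for any choice of $k$, with $v^{ct}$ distinct blocks for a constant $c<1$ and all large $t$. We shall prove that such designs exist:

\begin{thm}\label{main}
For every $t\geq2$ there is a constant $C$ with the following property. If $k\geq C$ and $v\geq k^6\log k$ is a power of two, then
$$b_t(v,k)\leq v^t\,k^{-(t-110)/20}\,(\log v)^C .$$
In particular, if $v$ is a sufficiently large power of two and $k=\lfloor(v/\log v)^{1/6}\rfloor$, there is a $t$-$(v,k,\lambda)$ design with at most
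$$v^{\frac{119}{120}t+1}$$
distinct blocks.
\end{thm}

We arrange the points in rows, divide each row into cells, and choose a block in three stages. First we decide how many of its points lie in each row, then in which cells they lie, and finally where they lie inside the cells. If there are $n$ rows, the last two stages together need about $(v/n)^t$ outcomes. The saving comes from the first stage. The row counts of a random block are nearly Gaussian, and can be imitated with about $n^{3t/4}$ outcomes instead of $n^t$.

The difficulty is to make all of this exact. The row counts are integers with a fixed sum, and the points of a block repel one another slightly because they are distinct. We correct both errors by small modifications in at most $t/2$ randomly marked rows. Choosing these rows independently would cost a factor $n^{t/2}$ and destroy the saving. We read them off the seed of a Goppa code that is already in use, and this turns out to cost nothing. What remains is a positivity problem in a finite-dimensional algebra.

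The use of codes to produce variables of limited independence is standard \cite{ABI,Joffe}. Our first stage is close in spirit to the cubature formulas of Victoir \cite{Victoir} and Kuperberg \cite{Kuperberg}; the idea of matching moments by sums of signs drawn from a binary code appears in the latter paper. Theorem \ref{main} does not close the gap in (\ref{classical}), and the multiplicities of our blocks may be very large. The counting bound does show that the exponent of $k$ has the correct order of growth in $t$. We have not tried to optimize the constants.

\section{Preliminaries}

In this section we restate the problem in terms of generating functions and describe the small sample spaces we shall need. Throughout, $t\geq2$ is fixed and $m=\lfloor t/2\rfloor$. The symbol $o(1)$ refers to the limit $k\to\infty$, uniformly in $v\geq k^6\log k$, and implied constants do not depend on $k$ or $v$. We write $(a)_j=a(a-1)\cdots(a-j+1)$, and $\avg$ denotes a uniform average.

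\subsection{Designs and Generating Functions}\hfill

\vspace{6pt}

\noindent\textbf{Weighted Designs.} A random $k$-set $B$ is a \emph{weighted $t$-design} if $\Pr(S\subset B)=(k)_t/(v)_t$ for every $t$-set $S$. The weighted designs supported on a given family of blocks form a rational polytope. If it is nonempty it has a rational point, and clearing denominators gives a design. It therefore suffices to construct a weighted design with small support.

\vspace{12pt}

\noindent\textbf{Rows and Cells.} Let $n$ be the largest power of two with $n^5\leq k/\log k$, and let $V$ be the power of two with $k^4\leq V<2k^4$. Set
$$Q=V/n,\qquad R=v/V=2^r,\qquad \sigma=(k/n^3)^{1/2}.$$
For large $k$ we have $Q\geq k$ and $R\geq k^2$, and
\begin{equation}\label{limits}
n\to\infty,\qquad \sigma/n\to\infty,\qquad Vk^2/v\to0 .
\end{equation}
We identify the set of points with $\{1,\ldots,n\}\times\FF_Q\times\FF_2^r$. The point $(b,y,w)$ lies in \emph{row} $b$, \emph{column} $y$ and \emph{cell} $c=(b,y)$. There are $V$ cells, each with $R$ points.

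A \emph{layout} is a placement of $k$ \emph{slots} in the cells, several slots being allowed in one cell. Let $X_c$ be the number of slots in $c$. We \emph{complete} a layout to a random block by choosing a uniform $X_c$-element subset of each cell, independently. Let $\cO$ be the ring of real power series in the variables $u_c-1$, modulo terms of degree greater than $t$. The \emph{generating function} of a random layout is
$$\Phi=\EE\prod_cu_c^{X_c}\in\cO .$$
Denote by $T$ the generating function of the layout of a uniformly random $k$-set.

\begin{lemma}\label{completion}
If $\Phi=T$, then the completion is a weighted $t$-design.
\end{lemma}
\begin{proof}
The coefficient of $\prod_c(u_c-1)^{s_c}$ in $\Phi$ is $\EE\prod_c\binom{X_c}{s_c}$. If the $t$-set $S$ has $s_c$ points in the cell $c$, then $\Pr(S\subset B)$ is this coefficient divided by $\prod_c\binom R{s_c}$. It thus depends only on $\Phi$, and a uniformly random $k$-set is distributed as the completion of its own layout.
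\end{proof}

\vspace{6pt}

\noindent\textbf{The Moment Algebra.} In $\cO$ we define
$$\bar u_b=\avg_yu_{(b,y)},\qquad P=\avg_b\bar u_b,\qquad G=\prod_b\bar u_b^{1/n},\qquad x_b=n\sigma\log(\bar u_b/G),$$
so that $\sum_bx_b=0$. For $2\leq j\leq t$, set
$$p_j=\avg_bx_b^j,\qquad q_j=\avg_c\,(u_c/P-1)^j .$$
Both have no terms of degree less than $j$. Let $\cA_d$ be the polynomial ring in formal variables $p_2,\ldots,p_t$, where $p_j$ has weight $j$, modulo monomials of weight greater than $d$. We write $\cA=\cA_t$, and use the same symbol for an element of $\cA$ and its image in $\cO$. In identities in $\cO$, the symbols $o(1)$ and $O(\cdot)$ stand for elements of $\cA$ with coefficients of the indicated size. This makes sense because $\cA$ is finite-dimensional and depends only on $t$.

By a \emph{partition} we always mean a partition $\nu$, possibly empty, with all parts at least $2$ and with sum $|\nu|\leq t$. Its number of parts $\ell(\nu)$ is at most $m$. We call $\nu$ \emph{even} or \emph{odd} according to the parity of $|\nu|-\ell(\nu)$, and write $\nu'<\nu$ if $\nu'\neq\nu$ is obtained from $\nu$ by decreasing or deleting some parts. Put $q_\nu=\prod_iq_{\nu_i}$. For $h\in\cA$, the product $hq_\nu\in\cO$ depends only on the image of $h$ in $\cA_{t-|\nu|}$.

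\subsection{Small Sample Spaces}\hfill

\vspace{6pt}

\noindent\textbf{Signs from Goppa Codes.} The following is the minimum distance bound for binary Goppa codes \cite{Goppa}, applied to every divisor of the Goppa polynomial.

\begin{lemma}\label{goppa}
Let $\FF$ be a finite field of characteristic two, and let $\gamma_1,\ldots,\gamma_e\in\FF$ be distinct. Choose $(a_0,a_1,\ldots,a_e)\in\FF_2\times\FF^e$ uniformly, and for $x\in\FF\setminus\{\gamma_1,\ldots,\gamma_e\}$ set
$$\epsilon_x=(-1)^{a_0+\Tr\sum_{l=1}^ea_l/(\gamma_l-x)} .$$
For any $I\subset\{1,\ldots,e\}$, conditionally on $(a_l)_{l\in I}$, any $2(e-|I|)+1$ of these signs are independent and uniform.
\end{lemma}
\begin{proof}
We must show that $\prod_{x\in S}\epsilon_x$ has conditional mean zero when $0<|S|\leq2(e-|I|)+1$. If $|S|$ is odd, we average over $a_0$. Suppose $|S|=2j$, and let $f(z)=\prod_{x\in S}(z-x)$. The derivative $f'$ is a nonzero square of degree at most $2j-2$, so it has at most $j-1<e-|I|$ distinct roots. Hence $\sum_{x\in S}1/(\gamma_l-x)=f'(\gamma_l)/f(\gamma_l)$ is nonzero for some $l\notin I$, and we average over $a_l$.
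\end{proof}

\vspace{6pt}

\noindent\textbf{Switched Sums.} A nonzero linear combination of independent signs has negative fourth cumulant, so it cannot imitate a Gaussian. We allow the coefficients to be random in a mild way.

\begin{definition}
A \emph{switched sum} is a random variable
$$Y=\sum_{i=1}^LA_i(\rho_{g(i)})\,\epsilon_i,$$
where the $\epsilon_i$ and the \emph{switches} $\rho_1,\ldots,\rho_L$ are independent uniform signs, and $g$ maps $\{1,\ldots,L\}$ to itself. The pair $(L,g)$ is its \emph{shape} and the real numbers $A_i(\pm1)$ are its \emph{amplitudes}.
\end{definition}

\begin{prop}\label{switched}
There is a shape, depending only on $t$, with the following property. For each fixed $\tau\in\RR^m$ there is a switched sum $Y$ of this shape, with integer amplitudes of size $O(\sigma)$, such that $\phi(z)=\EE e^{zY/\sigma}$ satisfies
$$\log\phi(z)\equiv\frac{z^2}2+\frac1n\sum_{j=1}^m(\tau_j+o(1))z^{2j}\pmod{z^{t+1}} .$$
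\end{prop}

The proof is given in the appendix. The next lemma is the source of the saving in Theorem \ref{main}.

\begin{lemma}\label{sharing}
Let $Y$ and $\phi$ be as in Proposition \ref{switched}. There is a sample space of size $O(n^{3t/4})$ carrying integers $Y_1,\ldots,Y_n$ of size $O(\sigma)$ and rows $b_1,\ldots,b_m$, such that
$$\EE\left[\exp\Big(\sum_bY_bx_b/\sigma\Big)\prod_{l=1}^mF_l(b_l)\right]=\prod_b\phi(x_b)\cdot\prod_{l=1}^m\avg_bF_l(b)$$
for all functions $F_l:\{1,\ldots,n\}\to\cO$ whose constant and linear terms do not depend on $b$.
\end{lemma}
\begin{proof}
Take a field $\FF$ of characteristic two with $Ln+m\leq|\FF|=O(n)$. Define $Y_b$ by the formula for $Y$, using its own signs $\epsilon_{b,i}$ and switches $\rho_{b,i}$. We draw the signs from Lemma \ref{goppa} with $e=m$. We draw the switches from an independent copy of that lemma with $e=\lfloor m/2\rfloor$, so that any $m$ switches are independent. Finally we put $b_l=\pi(a_l)$, where $(a_l)$ is the seed of the signs and $\pi:\FF\to\{1,\ldots,n\}$ has fibers of equal size. There are $O(n^{m+\lfloor m/2\rfloor})$ outcomes, and the $b_l$ are independent and uniform.

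Write $F_l(b)=F_l^0+F_l^1(b)$, where $F_l^1(b)$ has no terms of degree less than two. Expand the product, and consider the term containing $F_l^1$ exactly for $l\in I$. It depends on the seeds only through $(a_l)_{l\in I}$, and it has no terms of degree less than $2|I|$. So only the terms of the exponential of degree at most $t-2|I|\leq2(m-|I|)+1$ in the $x_b$ contribute. By Lemma \ref{goppa}, we may average these as though all the signs were independent of each other and of the $b_l$. This replaces the exponential by
$$\prod_{b,i}\cosh\big(A_i(\rho_{b,g(i)})\,x_b/\sigma\big).$$
Each factor is $1$ plus terms of degree at least two, so each surviving term of this product involves at most $m$ switches. Its mean is therefore $\prod_b\phi(x_b)$. Summing over $I$ gives the result.
\end{proof}

\section{The Layout of a Random Block}

We now compute the target $T$ in terms of the generators above. For a partition $\nu$, let $z_\nu$ be the order of the centralizer in $S_{|\nu|}$ of a permutation of cycle type $\nu$.

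\begin{prop}\label{target}
We have $T=P^k\sum_\nu c_\nu q_\nu$, where
$$c_\nu=(-1)^{|\nu|-\ell(\nu)}\,\frac{(k)_{|\nu|}\,v^{\ell(\nu)}}{z_\nu\,(v)_{|\nu|}} .$$
Moreover, $V|c_\nu|=o(|c_{\nu'}|)$ whenever $\nu'<\nu$.
\end{prop}
\begin{proof}
For a point $\omega$ in the cell $c$, put $w_\omega=u_c/P-1$. If $B$ is a uniformly random $k$-set, then
$$T=P^k\,\EE\prod_{\omega\in B}(1+w_\omega)=P^k\sum_{j=0}^t\frac{(k)_j}{(v)_j}\,e_j(w),$$
where $e_j$ is the elementary symmetric function. The first power sum of the $w_\omega$ is zero, and the $i$th is $vq_i$ for $i\geq2$. The formula now follows from the expansion of $e_j$ in power sums \cite[\S I.2]{Macdonald}.

The number $|c_\nu|$ has the order of $k^{|\nu|}v^{\ell(\nu)-|\nu|}$. Lowering a part greater than $2$ by one multiplies this by $v/k$, and deleting a part equal to $2$ multiplies it by $v/k^2$. Hence $|c_\nu/c_{\nu'}|=O(k^2/v)$, and we apply (\ref{limits}).
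\end{proof}

The factor $P^k$ is the generating function of $k$ independent uniform slots. The next lemma says that their row counts are very nearly Gaussian.

\begin{lemma}\label{gaussian}
We have $\avg_b(\bar u_b/G)^j=1+o(1)$ uniformly for $|j|\leq2n$, and
$$P^k=G^k\exp(np_2/2)\,(1+o(1)).$$
\end{lemma}
\begin{proof}
Since $\sum_bx_b=0$, we have
$$\avg_b(\bar u_b/G)^j=1+\sum_{i=2}^t\Big(\frac j{n\sigma}\Big)^i\frac{p_i}{i!},$$
which gives the first claim. For $j=1$ the left side is $P/G$. As $k=n^3\sigma^2$, it follows that $k\log(P/G)=np_2/2+O(1/\sigma)$.
\end{proof}

\section{Basic Ensembles of Layouts}

In this section we describe a family of random layouts with few outcomes, and compute their generating functions. The layout we are looking for will be a mixture of a bounded number of these.

\subsection{The Construction}\label{construction}

A \emph{shift} is a random variable $\zeta$ of mean zero with values in $\{-t,\ldots,t\}$. We attach to it the element
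$$\psi_\zeta=1+\sum_{j=2}^t\frac{\EE\zeta^j}{j!}\,p_j\in\cA .$$
Fix a partition $\nu$, and set $J=m-\ell(\nu)$. Fix also $\tau\in\RR^m$ and shifts $\zeta_1,\ldots,\zeta_J$, not depending on $k$ or $v$, and put
\begin{equation}\label{h}
h=\exp\Big(\sum_{j=1}^m\tau_jp_{2j}\Big)\prod_{l=1}^J\psi_{\zeta_l}\in\cA .
\end{equation}
If $\nu$ is odd, we set aside one of its parts, of size $s_0$. We assign the remaining parts to distinct indices $l\in\{J+1,\ldots,m\}$. The \emph{basic ensemble} for these data is the following random layout, in which all random choices are independent.

\begin{enumerate}[(i)]
\item Draw $Y_1,\ldots,Y_n$ and $b_1,\ldots,b_m$ from Lemma \ref{sharing}, for the given $\tau$. Draw one more row $b_0$ uniformly.
\item For each $l\leq J$, add $\lfloor\sigma\rfloor\zeta_l$ to $Y_{b_l}$.
\item For each part $s$ assigned to an index $l$, do one of three things. With probability $1/2$, create a \emph{cluster} of $s$ slots in row $b_l$. With probability $s/(2n)$, subtract $1$ from $Y_{b_l}$. Otherwise do nothing.
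\item If $\nu$ is odd, choose rows $b',b''$ and $\delta\in\FF_Q$ uniformly, subject to the condition that $b'\neq b''$ or $\delta\neq0$. Create a \emph{split cluster}, with $s_0-1$ slots in row $b'$ and one last slot in row $b''$.
\item Let $Y_b'$ be the modified value of $Y_b$, let $s_*\leq t$ be the number of slots created so far, and let $k_*=k-n\lfloor k/n\rfloor$. In each row $b$ create
$$N_b=\lfloor k/n\rfloor+nY'_b-\sum_{a=1}^nY'_a+(k_*-s_*)\mathbf 1_{b=b_0}$$
\emph{ordinary} slots.
\item Call each ordinary slot, cluster or split cluster a \emph{unit}, and label the units by distinct elements $\xi\in\FF_Q$. Choose a uniform polynomial $f\in\FF_Q[z]$ of degree less than $t$. Put the slots of the unit $\xi$ in column $f(\xi)$, except that the last slot of a split cluster goes in column $f(\xi)+\delta$.
\end{enumerate}

There are exactly $k$ slots in all. Since $k/n=n^2\sigma^2$ and $Y'_b=O(\sigma)$, every outcome has
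\begin{equation}\label{rowsize}
N_b=(1+o(1))\,k/n .
\end{equation}
In particular $N_b\geq0$. Steps (i)--(v) have $O(n^{3t/4+2}V)$ outcomes, and step (vi) has $Q^t$.

\subsection{The Generating Function}

\begin{prop}\label{ensemble}
A positive multiple of the generating function of the basic ensemble equals
$$P^k\Big(\pm(h+o(1))\,q_\nu+\sum_{\nu'<\nu}O(V)\,q_{\nu'}\Big),$$
where the sign is that of $c_\nu$.
\end{prop}
\begin{proof}
Each unit contributes to $\prod_cu_c^{X_c}$ a factor with constant term $1$, and any $t$ values of $f$ are independent and uniform. We may therefore average over the columns of the units separately. The ordinary slots give
$$\prod_b\bar u_b^{N_b}=G^k\,(\bar u_{b_0}/G)^{k_*}\,\bar u_{b_0}^{-s_*}\exp\Big(\sum_bY_b'x_b/\sigma\Big).$$
We distribute the factor $\bar u_{b_0}^{-s_*}$ among the clusters and the split cluster, and average over steps (ii)--(iv). The result is
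\begin{equation}\label{conditional}
G^k\,(\bar u_{b_0}/G)^{k_*}\,D\,\exp\Big(\sum_bY_bx_b/\sigma\Big)\prod_{l=1}^mF_l(b_l),
\end{equation}
with $D$ and $F_l$ as follows. Put $W=P/\bar u_{b_0}$ and
$$K_s=\avg_c\,(u_c/P)^s=1+\sum_{j=2}^s\binom sjq_j .$$
If $\nu$ is even then $D=1$. If $\nu$ is odd, the split cluster occupies a uniform ordered pair of distinct cells, so
$$D=W^{s_0}\,\frac{VK_{s_0-1}-K_{s_0}}{V-1}.$$
For $l\leq J$ we have $F_l(b)=\EE\exp(\lfloor\sigma\rfloor\zeta_lx_b/\sigma)$. For an index carrying a part $s$ we have
$$F_l(b)=\frac12\,\bar u_{b_0}^{-s}\avg_yu_{(b,y)}^s+\frac s{2n}\,e^{-x_b/\sigma}+\frac12-\frac s{2n},$$
and for an unused index $F_l=1$.

For fixed $b_0$, these functions satisfy the hypothesis of Lemma \ref{sharing}. For $l\leq J$ this is because $\zeta_l$ has mean zero. For a part $s$, we have $\avg_yu_{(b,y)}^s=\bar u_b^s=G^s+sx_b/(n\sigma)$ modulo terms of degree at least two, so the linear terms in $x_b$ cancel. This is the purpose of the second alternative in step (iii).

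We apply the lemma to (\ref{conditional}). By Proposition \ref{switched} and Lemma \ref{gaussian},
$$G^k\prod_b\phi(x_b)=P^k\Big(\exp\Big(\sum_j\tau_jp_{2j}\Big)+o(1)\Big).$$
The average of $F_l$ is $\psi_{\zeta_l}+o(1)$ for $l\leq J$, and it is $\frac12(W^sK_s+1+o(1))$ for a part $s$. These error terms do not depend on $b_0$. Lemma \ref{gaussian} also shows that $(\bar u_{b_0}/G)^{k_*}W^j$ has average $1+o(1)$ over $b_0$ for $0\leq j\leq t$. So for even $\nu$,
$$2^{\ell(\nu)}\,\Phi=P^k\sum_S(h+o(1))\prod_{s\in S}K_s ,$$
where $S$ runs over the subfamilies of the assigned parts. For odd $\nu$,
$$2^{\ell(\nu)-1}(V-1)\,\Phi=P^k\,(VK_{s_0-1}-K_{s_0})\sum_S(h+o(1))\prod_{s\in S}K_s .$$
Now expand each $K_s$. Taking every part of $\nu$ and the top term $q_s$ for each gives $\pm(h+o(1))q_\nu$. Every other choice gives a term $O(V)q_{\nu'}$ with $\nu'<\nu$.
\end{proof}

\section{Matching the Moments}

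By Proposition \ref{ensemble}, the basic ensembles form a triangular system with the correct signs on the diagonal. To solve it with nonnegative weights, we need to know that the elements $h$ surround the identity.

\begin{lemma}\label{cone}
Let $0\leq J\leq m$ and $0\leq d\leq\min(t,2J+1)$. There are finitely many elements of the form (\ref{h}) which generate a convex cone in $\cA_d$ containing $1$ in its interior.
\end{lemma}
\begin{proof}
If $J=0$ then $\cA_d=\RR$, so suppose $J\geq1$. An interior point of a convex cone is interior to the cone on finitely many of its generators, so we may consider all the elements (\ref{h}) at once. If the claim fails, there is a nonzero linear form $\Lambda$ on $\cA_d$ which is nonnegative on them and has $\Lambda(1)\leq0$.

Let $\psi_0$ come from the uniform distribution on $\{-t,\ldots,t\}$. By symmetry, $\psi_0-1$ is a linear combination of the $p_{2j}$. Since
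$$\psi_0^{-J}=\frac1{(J-1)!}\int_0^\infty s^{J-1}e^{-s}\exp\big(-s(\psi_0-1)\big)\,ds,$$
we have $\Lambda\big(\prod_l(\psi_{\zeta_l}/\psi_0)\big)\geq0$ for all shifts $\zeta_l$. The moments of orders $0,\ldots,t$ are independent linear functions of the probabilities of $-t,\ldots,t$. Perturbing the uniform distribution, we can therefore arrange that $\psi_{\zeta_l}=\psi_0+\eta_l$ for arbitrary small $\eta_l$ in the span of $p_2,\ldots,p_t$. Thus the function
$$(\eta_1,\ldots,\eta_J)\mapsto\Lambda\Big(\prod_{l=1}^J(1+\eta_l/\psi_0)\Big)$$
is nonnegative near the origin. It is affine in each $\eta_l$, so its average over the $2^J$ changes of sign is $\Lambda(1)\leq0$. Hence it vanishes identically, and $\Lambda$ kills every product of at most $J$ of the elements $p_j/\psi_0$.

A monomial of weight at most $d$ has at most $J$ factors. Replacing each $p_j$ in it by $p_j/\psi_0$ changes it only by terms of higher weight. So these products span $\cA_d$, and $\Lambda=0$, a contradiction.
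\end{proof}

\begin{prop}\label{mixture}
For large $k$, some mixture of $O(1)$ basic ensembles, with data depending only on $t$, has generating function exactly $T$.
\end{prop}
\begin{proof}
For each $\nu$, apply Lemma \ref{cone} with $J=m-\ell(\nu)$ and $d=t-|\nu|\leq2J+1$. We obtain finitely many elements $h_{\nu,i}$. They span $\cA_d$, and $1$ is a combination of them with strictly positive coefficients. It follows that for large $k$, any element $1+o(1)$ of $\cA_d$ is a combination of given elements $h_{\nu,i}+o(1)$ with bounded nonnegative coefficients.

Let $\Phi_{\nu,i}$ be the corresponding generating functions, scaled as in Proposition \ref{ensemble}. We choose weights $0\leq w_{\nu,i}=O(|c_\nu|)$ by descending induction on $|\nu|$. The weights already chosen for partitions $\nu''>\nu$ contribute $O(V|c_{\nu''}|)$ to the coefficient of $P^kq_\nu$, and this is $o(|c_\nu|)$ by Proposition \ref{target}. To make that coefficient equal to $c_\nu$, we must therefore solve an equation
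$$\sum_iw_{\nu,i}\,(h_{\nu,i}+o(1))=|c_\nu|\,(1+o(1))$$
in $\cA_{t-|\nu|}$, and we have just seen that this is possible. At the end we have $\sum w_{\nu,i}\Phi_{\nu,i}=T$. Comparing constant terms shows that the resulting positive measure on layouts has total mass one.
\end{proof}

\section{From Layouts to Blocks}

By Lemma \ref{completion} and Proposition \ref{mixture}, completing our mixture gives a weighted design. It remains to carry out the completion with few outcomes. Call a slot \emph{crowded} if it shares its cell with another slot.

\begin{lemma}\label{placing}
Fix a layout. There is a random $k$-set which contains each $t$-set with the same probability as the completion of the layout, and which takes at most $(kR)^t$ values. If at most $2t$ slots are crowded, then $R^tr^{O(1)}$ values suffice.
\end{lemma}
\begin{proof}
The occupied cells contain at most $kR$ points, so the first claim follows from Carath\'eodory's theorem.

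For the second, think of the completion as assigning to each slot a word in $\FF_2^r$, uniformly subject to the condition that slots in one cell get different words. It is enough to find a distribution on such assignments which has the same marginal on every $t$ slots.

For two slots $i,j$ in one cell, let $d(i,j)$ be the first position at which their words differ, and let $Z$ be the set of all these positions. The \emph{type} of the assignment consists of the numbers $d(i,j)$ together with the digits of all crowded slots at the positions in $Z$. As $|Z|\leq2t^2$, there are $r^{O(1)}$ types. We choose the type with its correct probability and work conditionally on it.

The complement of $Z$ in $\{1,\ldots,r\}$ consists of $O(1)$ intervals. For such an interval $I$, call two slots in one cell $I$-equivalent if $I$ precedes $d(i,j)$, that is, if their words agree up to the end of $I$. The assignments of the given type are exactly those in which the digits on $Z$ are as prescribed and $I$-equivalent slots agree on $I$, for every $I$. So a uniform assignment of this type is made of independent uniform \emph{pieces}. There is one piece of length $|I|$ for each $I$ and each $I$-equivalence class of crowded slots, and one of length $r$ for each slot that is not crowded. The pieces used by any $t$ slots have total length at most $tr$.

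Attach to the pieces distinct irreducible polynomials over $\FF_2$. For slots that are not crowded we use degree $r$, which is possible because $2^r\geq k^2$. For each of the $O(1)$ other pieces we use a degree at least its length and exceeding it by $O(1)$. Choose a uniform polynomial over $\FF_2$ of degree less than $tr+C'$, for a suitable constant $C'$, and read each piece from the first coefficients of the remainder modulo its irreducible polynomial. By the Chinese remainder theorem, the pieces used by any $t$ slots are independent and uniform. Every outcome is an assignment of the given type, and there are $O(R^t)$ outcomes.
\end{proof}

\begin{lemma}\label{rare}
Fix the outcome of steps (i)--(v) in \S\ref{construction}. The proportion of polynomials $f$ for which more than $2t$ slots are crowded is at most $k^{1-t}$.
\end{lemma}
\begin{proof}
Let $N$ be the number of units other than the split cluster. Suppose first that they occupy more than $N-m$ cells. Then at most $2(m-1)$ of them share a cell with another of them, and at most two more share a cell with the split cluster. So at most $2m\leq t$ ordinary slots are crowded, and there are at most $t$ other slots.

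If they occupy at most $N-m$ cells, there is a forest with $m$ edges on these units, such that each edge joins two units in the same row with the same value of $f$. By (\ref{rowsize}) there are at most $k^2/n$ pairs of units lying in a common row. A given forest has at most $2m\leq t$ non-isolated vertices, so its $m$ equations hold with probability $Q^{-m}$. The proportion is thus at most $(k^2/V)^m\leq k^{-2m}\leq k^{1-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the mixture of Proposition \ref{mixture}, and complete each of its layouts by Lemma \ref{placing}. By Lemma \ref{completion}, the result is a weighted $t$-design. By Lemma \ref{rare} and the count at the end of \S\ref{construction}, the number of its blocks is at most
$$O\big(n^{3t/4+2}V\big)\cdot Q^t\cdot\big(R^tr^{O(1)}+k^{1-t}(kR)^t\big)\leq v^t\,n^{2-t/4}\,k^5\,(\log v)^{O(1)},$$
since $QR=v/n$ and $V<2k^4$. As $n=k^{1/5+o(1)}$, we have $n^{2-t/4}k^5\leq k^{11/2-t/20}$ for large $k$, which is the first assertion. For $k=\lfloor(v/\log v)^{1/6}\rfloor$ the bound becomes $v^{119t/120+11/12+o(1)}$, which gives the second.
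\end{proof}

\appendix

\section{Sums of Signs and Their Cumulants}

It remains to prove Proposition \ref{switched}. Put $w=z^2$. For a switched sum $Y$, let $\kappa_j(Y)$ be the coefficient of $w^j$ in the even function $\log\EE e^{zY}$. A sum of independent switched sums is again a switched sum, and the $\kappa_j$ add. Multiplying $Y$ by $a$ multiplies $\kappa_j$ by $a^{2j}$.

\vspace{12pt}

\noindent\textbf{Plain Sums.} Call $\sum_ia_i\epsilon_i$ a \emph{plain sum}. The product formula for $\cosh$ shows that $\log\cosh z=\sum_j\theta_jw^j$ with $(-1)^{j-1}\theta_j>0$, and a plain sum has $\kappa_j=\theta_j\sum_ia_i^{2j}$. By Vandermonde's determinant, the map
\begin{equation}\label{plain}
(a_1,\ldots,a_m)\mapsto(\kappa_1,\ldots,\kappa_m)
\end{equation}
is a local diffeomorphism wherever the $a_i$ are distinct and positive. The subgroup of $\RR^m$ generated by its image has interior points, and so is all of $\RR^m$. In other words, modulo $w^{m+1}$, every polynomial in $w$ without constant term is a difference $\alpha-\beta$, where $e^\alpha$ and $e^\beta$ are the moment generating functions of two plain sums.

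\vspace{12pt}

\noindent\textbf{The Effect of a Switch.}

\begin{lemma}\label{bothsigns}
For $2\leq j\leq m$, the function $\kappa_j$ takes both signs on switched sums.
\end{lemma}
\begin{proof}
Let $s=\lfloor j/2\rfloor$. Set $\Delta=w^s$ if $j$ is even and $\Delta=w^s-w^{s+1}$ if $j$ is odd, and choose two plain sums with $\alpha-\beta\equiv2\Delta$ modulo $w^{m+1}$. Let a single switch decide whether $Y$ is the sum of $M$ independent copies of the first or of the second. Then
$$\log\EE e^{zY}\equiv\frac M2(\alpha+\beta)+\log\cosh(M\Delta)\pmod{w^{m+1}}.$$
Since $4s>j$, only the term $M^2\Delta^2/2$ of the last summand contributes to $w^j$. So $\kappa_j=M^2/2+O(M)$ for even $j$, and $\kappa_j=-M^2+O(M)$ for odd $j$. For large $M$ this has the sign opposite to $\theta_j$, which is the value of $\kappa_j$ on a single sign.
\end{proof}

\begin{lemma}\label{submersion}
There is a switched sum with $(\kappa_1,\ldots,\kappa_m)=(\frac12,0,\ldots,0)$, at which the map from the amplitudes to $(\kappa_1,\ldots,\kappa_m)$ is a submersion.
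\end{lemma}
\begin{proof}
Write $\kappa'=(\kappa_2,\ldots,\kappa_m)$. No nonzero linear form is nonnegative on all the vectors $\kappa'(Y)$. Indeed, take the largest $j$ occurring in the form, choose the sign of $\kappa_j(Y)$ by Lemma \ref{bothsigns}, and multiply $Y$ by a large number. Hence finitely many of these vectors generate $\RR^{m-1}$ as a convex cone. Rounding coefficients to integers, we see that every point of $\RR^{m-1}$ is within a bounded distance of some $\kappa'(Y)$.

Fix a plain sum $Y_0$ at which (\ref{plain}) is a local diffeomorphism. For a large integer $M$, choose $Y$ with $\kappa'(Y)=-M\kappa'(Y_0)+O(1)$. We can then move the amplitudes of $Y_0$ by $O(1/M)$ so that $\kappa'(Y)+M\kappa'(Y_0)=0$. The sum of $Y$ and $M$ independent copies of the new $Y_0$ has $\kappa'=0$ and positive variance, and the amplitudes of one copy of $Y_0$ already give a submersion. We rescale to make $\kappa_1=\frac12$.
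\end{proof}

\begin{proof}[Proof of Proposition \ref{switched}]
Take the shape provided by Lemma \ref{submersion}. For large $n$, the implicit function theorem gives bounded real amplitudes with
$$(\kappa_1,\ldots,\kappa_m)=(\tfrac12,0,\ldots,0)+\tau/n .$$
Multiply them by $\sigma$ and round to integers. After dividing by $\sigma$ again, each $\kappa_j$ has changed by $O(1/\sigma)$, which is $o(1/n)$ by (\ref{limits}).
\end{proof}

\end{document}
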